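# Heavy-tailed Gibbs measures relax at the single-spin rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Langevin (Glauber) dynamics of a strongly mixing spin system on $\mathbb Z^d$ with bounded finite-range interactions and single-spin tails of order $R^{-\alpha}$. Roberto proved that the variance of a smooth local observable is $O(t^{-\alpha/2+d(1+\varepsilon)})$ and conjectured the rate $t^{-\alpha/2}$. We prove this conjecture for all $\alpha>0$ and $d\ge1$, with no logarithmic loss, for bounded measurable observables, uniformly in the volume and the boundary condition. We give matching lower bounds. For symmetric regularly varying densities and interactions with limits at infinity, we find the exact leading constant.

## 1. Setting and results

### The model

We use the sup-distance on $\mathbb Z^d$ and write $\langle\xi\rangle=1+|\xi|$ for $\xi\in\mathbb R$. Let $\nu(d\xi)=\rho(\xi)d\xi$ be a probability measure, with $\rho\propto e^{-V}$ continuous and positive. For finite $\Lambda\subset\mathbb Z^d$, let $\mu_\Lambda^\tau\propto e^{-H_\Lambda}d\sigma_\Lambda$ be the Gibbs measure with boundary condition $\tau$, where
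$$H_\Lambda(\sigma)=\sum_{x\in\Lambda}V(\sigma_x)+\sum_{A\cap\Lambda\ne\emptyset}\Psi_A(\sigma_A).$$
We write $\mu_\Lambda f$ for the function $\tau\mapsto\mu^\tau_\Lambda(f)$. The standing assumptions are the following.

**(I)** The $\Psi_A$ are $C^1$ and vanish if $\operatorname{diam}A>r$. They and their first derivatives are uniformly bounded.

**(SM)** There are $C_0,\gamma>0$ such that, for all $\Lambda,\tau$ and all bounded $f,g$ depending on the spins in $A,B\subset\Lambda$ respectively,
$$|\mathrm{Cov}_{\mu_\Lambda^\tau}(f,g)|\le C_0|A||B|\,\|f\|_\infty\|g\|_\infty e^{-\gamma d(A,B)}.$$

**(T)** There is a non-increasing $\Phi:[0,\infty)\to(0,\infty)$, regularly varying with index $-\alpha<0$, such that for all $R\ge0$,
$$\nu(|\xi|>R)\le\Phi(R),\qquad \nu(\pm\xi>R)\le C_0\langle R\rangle\rho(\pm R).$$

The dynamics $P_t=e^{t\mathcal L}$ on $L^2(\mu)$, $\mu=\mu_\Lambda^\tau$, is given by the Dirichlet form $\mathcal E(g)=\sum_{x\in\Lambda}\mu(|\nabla_xg|^2)$ on $H^1(\mu)$. For $V\in C^1$, its generator is $\sum_x(\nabla_x^2-\nabla_xH_\Lambda\nabla_x)$.

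Under (SM) there is a unique infinite-volume Gibbs measure $\mu_\infty$. The finite-volume forms are closed forms on $L^2(\mu_\infty)$ and increase with $\Lambda$. By the monotone convergence theorem for forms [Si], their semigroups converge strongly as $\Lambda\uparrow\mathbb Z^d$. The limit is the infinite-volume semigroup, whose form is $\sum_{x\in\mathbb Z^d}\mu_\infty(|\nabla_xg|^2)$.

**Roberto's $\kappa$-concave model** [Ro] has pair interactions $T^{-1}W(\sigma_x-\sigma_y)$ with $W,W',W''$ bounded, and $V=(1+\alpha)\log U$ with $U>0$ convex. His hypothesis (H2) includes (SM), which holds at high temperature.

This model satisfies (T) with $\Phi(R)=C\langle R\rangle^{-\alpha}$. Indeed, convexity and integrability give $U(\xi)\ge c\langle\xi\rangle$. If $R$ is so large that $U(R)\ge2U(0)$, convexity also gives
$$U(\xi)\ge U(R)\Big(1+\frac{\xi-R}{2R}\Big)\qquad(\xi\ge R),\tag{1}$$
so $\nu(\xi>R)\le 2R\rho(R)/\alpha$. The left tail is treated in the same way, and bounded $R$ by continuity.

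### Previous results

For one $\kappa$-concave spin, the weak Poincaré inequalities of Röckner and Wang [RW], with the rate function of [CGGR], give the optimal decay $t^{-\alpha/2}$. These inequalities deteriorate with the dimension, even for product measures [BCR]. See [CCG] for recent finite-dimensional perturbation results. Bobkov and Zegarlinski [BZ] proved stretched-exponential decay in infinite volume for sub-exponential tails, and Roberto [Ro] obtained the optimal exponent in that case.

For polynomial tails, the best infinite-volume result I know of is Roberto's theorem: for smooth local $f$ and every $\varepsilon>0$,
$$\mathrm{Var}_{\mu_\infty}(P_tf)\le \frac{C}{t^{\alpha/2-d(1+\varepsilon)}}\Big(\|f-\mu_\infty f\|_\infty+\sum_x\|\nabla_xf\|_\infty\Big)^2 .$$
Here $C$ depends on $\varepsilon$ and on the support of $f$. This gives no decay when $\alpha\le2d$. In the remark following the theorem, Roberto conjectures that the correct exponent is $\alpha/2$, while noting that heavy tails might slow the dynamics further.

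### New results

In Theorems 1 and 2, $\mu$ is any $\mu_\Lambda^\tau$, or $\mu_\infty$ with $\Lambda=\mathbb Z^d$. The set $\Delta\subset\Lambda$ is finite and non-empty. Constants do not depend on $\Lambda,\tau,\Delta,t$.

Fix $\eta>0$. Put $[\Delta]=|\Delta|$ if $\alpha<2$ or if $\Delta$ is a cube, and $[\Delta]=|\Delta|^{1+\eta}$ otherwise.

**Theorem 1.** *There is $C$ such that for every bounded measurable $f=f(\sigma_\Delta)$ and all $t\ge0$,*
$$\mathrm{Var}_\mu(P_tf)\le C\,[\Delta]\,\Phi(\sqrt t)\,\mathrm{Osc}(f)^2 .$$
*In particular, in Roberto's model $\mathrm{Var}_{\mu_\infty}(P_tf)\le C[\Delta]\,t^{-\alpha/2}\,\mathrm{Osc}(f)^2$ for all $\alpha>0$ and $d\ge1$.*

The rate in $t$ is optimal, and so is the factor $|\Delta|$.

**Theorem 2.** *Suppose also that $\nu(|\xi|>R)\ge c_0\Phi(R)$ for $R\ge1$, with $c_0>0$. Let $t\ge1$.*

*(a) If $0\le F\le1$ has compact support and $\nu(F)>0$, then $f=F(\sigma_x)$ satisfies $\mathrm{Var}_\mu(P_tf)\ge c_F\Phi(\sqrt t)$.*

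*(b) If $|\Delta|\Phi(\sqrt t)\le1$, there is $f=f(\sigma_\Delta)$ with $0\le f\le1$ and $\mathrm{Var}_\mu(P_tf)\ge c|\Delta|\Phi(\sqrt t)$.*

Say that $g$ *has limits at infinity* if $g_x^\pm=\lim_{\sigma_x\to\pm\infty}g$ exists for every $x$ and all values of the other spins. Let $k_x$ be the density with respect to $\nu$ of the conditional law of $\sigma_x$ given the other spins. If all $\Psi_A$ have limits at infinity, then $k_x$ has limits $k_x^\pm$ as $\sigma_x\to\pm\infty$. For $\mu=\mu_\infty$ and bounded $f$ with limits at infinity, put
$$q_x^\pm=\mu(k_x^\pm),\qquad b_x^\pm=\frac{\mu(k_x^\pm f_x^\pm)}{q_x^\pm}-\mu(f)=\lim_{\xi\to\pm\infty}\mu(f\mid\sigma_x=\xi)-\mu(f).$$

**Theorem 3.** *Assume (I) and (SM). Let $\rho$ be even and regularly varying with index $-1-\alpha$, $\alpha>0$. Suppose that all $\Psi_A$ and the bounded local function $f$ have limits at infinity. Then*
$$\lim_{t\to\infty}\frac{\mathrm{Var}_{\mu_\infty}(P_tf)}{\nu(\xi>\sqrt t)}=\frac{8^{-\alpha/2}}{\Gamma(1+\alpha/2)}\sum_{x\in\mathbb Z^d}\sum_\pm q_x^\pm\,(b_x^\pm)^2<\infty .$$

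For a single particle in a logarithmic potential, related correlation formulas appear in the physics literature [DLKB].

### Method

The loss $t^{d(1+\varepsilon)}$ in [Ro] comes from localizing $P_tf$ in a box of side of order $t$. For $\alpha<2$ we need no localization. For $\alpha\ge2$ we localize in a box of side $t^{o(1)}$ (Lemma 6). We use the weighted martingale functional of Janvresse, Landim, Quastel and Yau [JLQY], which in its usual form localizes at the diffusive scale (see also [Gu]). The gain comes from bounding the commutator by the Dirichlet form instead of the $L^2$ norm.

The remaining factor $t^{o(1)}$ is removed by showing that a large spin is unlikely to pass to another site (Lemma 7). This combines Davies's weight method [Da] with a one-site Hardy inequality.

### Conventions

In Sections 2–5, $\Lambda$ is finite and $\mu=\mu_\Lambda^\tau$. We pass to infinite volume at the end of Section 5. Norms and inner products refer to $\mu$. An upper bound $t^{a+o(1)}$ means $C_\zeta t^{a+\zeta}$ for every $\zeta>0$.

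We use the following facts on regular variation [BGT, §1.5].

- $\Phi(R)=R^{-\alpha+o(1)}$, and $\Phi(AR)\asymp\Phi(R)$ for fixed $A$.
- $\Phi(AR)\le CA^{-\alpha/2}\Phi(R)$ for $A,R\ge1$.
- (Karamata) If $h$ has index $a$, then $\int_1^Rh\sim Rh(R)/(1+a)$ for $a>-1$, and $\int_R^\infty h\sim Rh(R)/|1+a|$ for $a<-1$.

For $R\ge1$, let $m(R)=\nu(\langle\xi\rangle^2 1_{|\xi|\le R})$. Since $m(R)\le1+2\int_0^R\langle\xi\rangle\Phi(\xi)d\xi$, we have
$$m(R)\le CR^2\Phi(R)\quad(\alpha<2),\qquad m(R)\le R^{o(1)}\quad(\alpha\ge2).\tag{2}$$

## 2. Static estimates

Let $\nu_B$ denote integration of the spins in $B$ against $\nu^{\otimes B}$. Set
$$D_yg=g-\nu_yg,\qquad T_y(g,R)=\mu\big(|D_yg|\,1_{|\sigma_y|>R}\big).$$
By (I), $C^{-1}\le k_y\le C$. Hence $\nu_y$ is bounded on each $L^p(\mu)$, and
$$T_y(g,R)\le C\Phi(R)\|g\|_\infty,\qquad T_y(g,R)\le\mu(|g|1_{|\sigma_y|>R})+C\Phi(R)\|g\|_1.\tag{3}$$

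Let $\mathrm{osc}_zf$ be the supremum of the change in $f$ when only $\sigma_z$ is changed. The next lemma follows from the classical block contraction argument of Dobrushin–Shlosman and Stroock–Zegarlinski (see [GZ]).

**Lemma 4.** *There are $c,C>0$ such that, for bounded $f,g$,*
$$\mathrm{Var}_\mu(g)\le C\sum_y\|D_yg\|_2^2,\tag{4}$$
$$|\mathrm{Cov}_\mu(f,g)|\le C\sum_{y,z}e^{-c|y-z|}\,\mathrm{osc}_z(f)\,\|D_yg\|_1.\tag{5}$$

*Proof.* For an integer $L\ge2$, consider the blocks $B_i=(i+[1,L]^d)\cap\Lambda$. Let $n$ be the number of $i\in\mathbb Z^d$ with $B_i\neq\emptyset$, and let $\Pi=n^{-1}\sum_i\mu_{B_i}$, summed over these $i$.

Fix a block $B$ and $y\in\Lambda\setminus B$. Let $\omega,\omega'$ differ only at $y$. The density $h=d\mu_B^{\omega'}/d\mu_B^{\omega}$ on $\mathbb R^B$ is bounded by $C$ and depends only on spins within distance $r$ of $y$. With $F=f(\cdot,\omega_{B^c})$,
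$$|\mu_B^{\omega'}f-\mu_B^\omega f|\le\mathrm{osc}_yf+|\mathrm{Cov}_{\mu_B^\omega}(F,h)|.\tag{6}$$

Set the spins of $B$ to zero one at a time, in order of increasing distance from $y$. This writes $F=\text{const}+\sum_{z\in B}F_z$, where $\|F_z\|_\infty\le\mathrm{osc}_zf$ and $F_z$ depends only on spins at distance at least $|y-z|$ from $y$. By (SM), the covariance in (6) is at most
$$C\sum_{z\in B}\min(1,L^de^{-\gamma|y-z|})\,\mathrm{osc}_zf.$$
It vanishes unless $d(y,B)\le r$. Each $y$ lies in $L^d$ blocks, and lies outside but within distance $r$ of at most $CL^{d-1}$ blocks. Therefore
$$\mathrm{osc}_y\Pi f\le\Big(1-\frac{L^d}n\Big)\mathrm{osc}_yf+\frac1n\sum_zK(y-z)\,\mathrm{osc}_zf,\qquad K(z)=CL^{d-1}\min(1,L^de^{-\gamma|z|}).$$

Since $\sum_zK(z)\le CL^{d-1}(\log L)^d$, we can fix $L$ large, and then $c>0$ small, so that $\sum_zK(z)e^{c|z|}\le L^d/2$. The seminorms $\Omega_x(f)=\sum_ze^{-c|x-z|}\mathrm{osc}_zf$ then satisfy
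$$\Omega_x(\Pi f)\le\Big(1-\frac{L^d}{2n}\Big)\Omega_x(f).$$
So $\Pi^jf\to\mu f$ uniformly at this geometric rate, for every bounded $f$. As $\Pi$ is self-adjoint, the spectral theorem gives $\Pi\le1-L^d/(2n)$ on mean-zero functions. Thus
$$\mathrm{Var}_\mu(g)\le2L^{-d}\sum_i\|g-\mu_{B_i}g\|_2^2\le2L^{-d}\sum_i\|g-\nu_{B_i}g\|_2^2.$$
Telescoping gives $\|g-\nu_Bg\|_p\le C\sum_{y\in B}\|D_yg\|_p$ for every block $B$, and (4) follows.

For (5), put $w=n^{-1}\sum_{j\ge0}(\Pi^jf-\mu f)$. Then $\mathrm{osc}_xw\le2L^{-d}\Omega_x(f)$ and $f-\mu f=\sum_i(w-\mu_{B_i}w)$. Hence
$$\mathrm{Cov}_\mu(f,g)=\sum_i\langle w-\mu_{B_i}w,\;g-\nu_{B_i}g\rangle .$$
Bound the first factor in $L^\infty$ by $\sum_{x\in B_i}\mathrm{osc}_xw$, and the second in $L^1$ by telescoping. Since $\Omega_x\le C\Omega_y$ for $x,y$ in the same block, this gives (5). ∎

**Lemma 5.** *For bounded $g\in H^1(\mu)$ and $R\ge1$,*
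$$\|D_yg\|_1\le C\min\big\{R\|\nabla_yg\|_1,\ m(R)^{1/2}\|\nabla_yg\|_2\big\}+C\,T_y(g,R),\tag{7}$$
$$\|D_yg\|_2^2\le CR^2\|\nabla_yg\|_2^2+C\|g\|_\infty T_y(g,R),\tag{8}$$
$$\mu\big(g^2\sigma_y^{-2}1_{|\sigma_y|>R}\big)\le C_H\|\nabla_yg\|_2^2+CR^{-2}\Phi(R)\|g\|_2^2.\tag{9}$$

*Proof.* Since $k_y\asymp1$, it suffices to treat functions of one variable under $\nu$. Let $I=[-R,R]$, $g_0=g-g(0)$ and $p\in\{1,2\}$. Fubini's theorem and (T) give
$$\nu(|g_0|^p1_I)\le pC_0\,\nu(\langle\xi\rangle|g_0|^{p-1}|g'|1_I),$$
and hence $\nu(|g_0|^p1_I)\le C\nu(\langle\xi\rangle^p|g'|^p1_I)$. Moreover,
$$(g(0)-\nu g)\,\nu(I)=-\nu(g_01_I)-\nu\big((g-\nu g)1_{I^c}\big),$$
and $\nu(I)\ge\nu([-1,1])$. Therefore
$$\nu(|g-\nu g|^p)\le C\nu(\langle\xi\rangle^p|g'|^p1_I)+C\nu(|g-\nu g|^p1_{I^c}).$$
This gives (7) and (8).

The tails of the measure $\langle\xi\rangle^{-2}\nu$ beyond $\pm R$ are at most $C_0\langle R\rangle^{-1}\rho(\pm R)$. The same computation thus gives $\nu(g_0^2\langle\xi\rangle^{-2})\le C\nu(g'^2)$. Together with $g(0)^2\le C\nu(g^2+g'^2)$, this gives (9). ∎

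## 3. A first bound, and the case $\alpha<2$

From now on $f=f(\sigma_\Delta)$ and $\mathrm{Osc}(f)\le1$. Put
$$u_t=P_tf-\mu f,\qquad v(t)=\|u_t\|_2^2,\qquad a_y=\sum_{z\in\Delta}e^{-c|y-z|},$$
with $c$ from Lemma 4. Then $|u_t|\le1$, $a_y\le C$ and $\sum_ya_y\le C|\Delta|$. By (5), (7) and Cauchy–Schwarz,
$$|\mathrm{Cov}_\mu(f,g)|\le C\big(|\Delta|\,m(R)\,\mathcal E(g)\big)^{1/2}+C\sum_ya_yT_y(g,R).\tag{10}$$

We have $v(t)=\mathrm{Cov}_\mu(f,u_{2t})$, and $t\mathcal E(u_{2t})\le v(t)$ by the spectral theorem. For $t\ge1$, take $g=u_{2t}$ and $R=\sqrt t$ in (10). Using (3) and Young's inequality, we obtain
$$v(t)\le C|\Delta|\Big(\frac{m(\sqrt t)}t+\Phi(\sqrt t)\Big).\tag{11}$$
By (2), this proves Theorem 1 in finite volume for $\alpha<2$. Bounded times are covered by $v\le1$.

## 4. Locality

Let $\Delta_n=\{x\in\Lambda:d(x,\Delta)\le n\}$, $E_n=\mu(\cdot\mid\sigma_{\Delta_n})$ and $Q_n=\mathrm{Id}-E_n$.

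**Lemma 6.** *There are $C_1,C$ such that for $R\ge1$, $\ell=C_1m(R)^{1/2}$, all integers $N\ge1$ and all $t\ge0$,*
$$\|Q_Nu_t\|_2^2\le e^{-N/\ell}+Ct\,|\Delta_N|\,\Phi(R)^2 .$$
*In particular, if $\nu$ has a second moment, letting $R\to\infty$ gives $\|Q_Nu_t\|_2^2\le e^{-c'N}$ uniformly in $t$, with $c'>0$.*

*Proof.* Take $C_1$ large enough that $\ell\ge\max(1,1/c)$. Put $w_n=e^{\min(n,N)/\ell}$ and
$$\mathcal W=\mathrm{Id}+\sum_{n=0}^{N-1}(w_{n+1}-w_n)Q_n,\qquad F(t)=\langle u_t,\mathcal Wu_t\rangle .$$
Since $Q_nu_0=0$, we have $F(0)\le1$. Since $Q_n\ge Q_N$ for $n\le N$, we have $F(t)\ge w_N\|Q_Nu_t\|_2^2$.

Write $u=u_t$, with $t>0$. If $x\notin\Delta_n$, then $\nabla_xQ_nu=\nabla_xu$. If $x\in\Delta_n$, differentiating the conditional expectation gives
$$\nabla_xQ_nu=Q_n\nabla_xu+\mathcal C_{n,x},\qquad \mathcal C_{n,x}=\mathrm{Cov}_{\mu_{\Lambda\setminus\Delta_n}}\big(u,\nabla_xH_{\Lambda\setminus\Delta_n}\big).$$
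The function $\nabla_xH_{\Lambda\setminus\Delta_n}$ involves only the interactions, not $V$. It is bounded by $C$ and depends on spins within distance $r$ of $x$. It vanishes unless $n<d(x,\Delta)+r$. By this boundedness, the identity extends from smooth functions to $H^1(\mu)$. Thus $\mathcal Wu\in H^1(\mu)$ and $F'=-2\mathcal E(u,\mathcal Wu)$.

Let $g_x=\|\nabla_xu\|_2$. Apply (5), (7) and the first bound in (3) to the conditional measure $\mu_{\Lambda\setminus\Delta_n}$, and then take the $L^2(\mu)$ norm. This gives
$$\|\mathcal C_{n,x}\|_2\le Cm(R)^{1/2}\sum_ye^{-c|x-y|}g_y+C\Phi(R).$$

Put $w(x)=w_{d(x,\Delta)}$ and $\mathcal D=\sum_xw(x)g_x^2$. In $\mathcal E(u,\mathcal Wu)$, the identity and the terms with $n<d(x,\Delta)$ add up to $\mathcal D$. The terms $\langle\nabla_xu,Q_n\nabla_xu\rangle$ are nonnegative. For each $x$, at most $r$ values of $n$ have $\mathcal C_{n,x}\neq0$, and for these $w_{n+1}-w_n\le Cw(x)/\ell$. Therefore
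$$\mathcal E(u,\mathcal Wu)\ge\mathcal D-\frac{Cm(R)^{1/2}}\ell\sum_{x,y}w(x)e^{-c|x-y|}g_xg_y-C\Phi(R)\sum_{x\in\Delta_N}w(x)g_x .$$

Since $w(x)\le\sqrt{w(x)w(y)}\,e^{c|x-y|/2}$, the double sum is at most $C\mathcal D$. So the second term is at most $\mathcal D/2$ if $C_1$ is large. The third term is at most $\mathcal D/2+Cw_N|\Delta_N|\Phi(R)^2$. Hence $F'\le Cw_N|\Delta_N|\Phi(R)^2$. Integrate and divide by $w_N$. ∎

For $\alpha\ge2$ and $t\ge2$, apply the lemma with $R=t^2$ and $N=N(t)=\lceil2\alpha\ell\log t\rceil$. By (2) and $|\Delta_N|\le(2N+1)^d|\Delta|$,
$$N(t)\le t^{o(1)},\qquad \|Q_{N(t)}u_t\|_2^2\le t^{-2\alpha}+|\Delta|t^{1-4\alpha+o(1)}\le C|\Delta|t^{-2\alpha}.\tag{12}$$

We will combine this with the following inequality, valid for bounded $g\in H^1(\mu)$, $R\ge1$ and every $N$:
$$\mathrm{Var}_\mu(g)\le C_2R^2\mathcal E(g)+C\|g\|_\infty\sum_{y\in\Delta_N}T_y(g,R)+C|\Delta_N|\,\|Q_Ng\|_2^2.\tag{13}$$
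To prove it, write $\mathrm{Var}_\mu(g)=\mathrm{Var}_\mu(E_Ng)+\|Q_Ng\|_2^2$ and apply (4) to $E_Ng$. Only $y\in\Delta_N$ contribute. Then use $\|D_yE_Ng\|_2\le\|D_yg\|_2+C\|Q_Ng\|_2$ and (8).

## 5. Large spins, and the proof of Theorem 1

The next lemma holds for every $\alpha>0$. It gains a power of $t$ over the trivial bound $C_\varepsilon\Phi(\sqrt t)$.

**Lemma 7.** *There is $\delta>0$ with the following property. Let $0<\varepsilon\le1$, $t\ge\varepsilon^{-2}$, $R=\varepsilon\sqrt t$ and $x\ne y$. If $\phi$ is any measurable function with $|\phi|\le1_{|\sigma_x|>R}$, then*
$$\|D_yP_t\phi\|_1\le C_\varepsilon\, t^{-\delta}\,\Phi(\sqrt t).$$

*Proof.* We may assume $\phi\ge0$. Write $\phi_s=P_s\phi$. Fix $\beta\in(\frac1{2+\alpha},\frac12)$. Let $K=t^\beta$ and $M=t^{1/2-\zeta}$, where $\zeta\in(0,\frac12-\beta)$ is chosen below. By (7) and (3),
$$\|D_y\phi_t\|_1\le CM\|\nabla_y\phi_t\|_1+C\mu(\phi_t1_{|\sigma_y|>M})+C\Phi(M)\Phi(R).\tag{14}$$
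It suffices to bound each term by $C_\varepsilon t^{-\alpha/2-\delta'}$ for some $\delta'>0$. This is clear for the third term.

*The second term.* Fix $\lambda>0$ with $\lambda^2C_H\le1$ and $2\lambda<\alpha$. Define the bounded Lipschitz weight
$$\psi=\Big(\max\Big\{1,\frac{\min(|\sigma_y|,M)}K\Big\}\Big)^{\lambda}.$$
It satisfies $|\nabla\psi|\le\lambda\psi|\sigma_y|^{-1}1_{|\sigma_y|>K}$. Applying (9) to $\psi\phi_s$ at level $K$, we get
$$\frac d{ds}\|\psi\phi_s\|_2^2=-2\mathcal E(\psi\phi_s)+2\mu(\phi_s^2|\nabla\psi|^2)\le CK^{-2}\Phi(K)\|\psi\phi_s\|_2^2 .$$
By the choice of $\beta$, $tK^{-2}\Phi(K)\le C$. Since $x\ne y$ and $\psi\le\langle\sigma_y\rangle^\lambda$, it follows that
$$\|\psi\phi_t\|_2^2\le C\|\psi\phi\|_2^2\le C\Phi(R)\,\nu(\langle\xi\rangle^{2\lambda})\le C\Phi(R).$$
By Cauchy–Schwarz,
$$\mu(\phi_t1_{|\sigma_y|>M})\le C(K/M)^\lambda\,\Phi(M)^{1/2}\Phi(R)^{1/2}\le C_\varepsilon\, t^{-\frac\alpha2+\frac{\alpha\zeta}2-\lambda(\frac12-\beta-\zeta)+o(1)}.$$
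Fix $\zeta$ so small that $\alpha\zeta/2<\lambda(\frac12-\beta-\zeta)$.

*The first term.* We use Stein's theorem [St, Ch. III]: every symmetric Markov semigroup satisfies $\|\mathcal LP_t\|_{p\to p}\le C_p/t$ for $1<p<\infty$, where $C_p$ depends only on $p$. The following deduction of a gradient bound is standard. For $1<p<2$ and $h=\phi_t+a$ with a constant $a>0$,
$$(p-1)\,\mu(h^{p-2}|\nabla h|^2)=-\langle h^{p-1},\mathcal L\phi_t\rangle\le C_pt^{-1}\|h\|_p^{p-1}\|\phi\|_p.$$
Also $\mu(|\nabla h|)^2\le\|h\|_p^{2-p}\,\mu(h^{p-2}|\nabla h|^2)$. Letting $a\to0$ gives $\|\nabla_y\phi_t\|_1\le C_pt^{-1/2}\|\phi\|_p$. So the first term of (14) is at most $C_{p,\varepsilon}t^{-\zeta-\alpha/(2p)+o(1)}$. Choose $p$ so close to $1$ that $\zeta+\alpha/(2p)>\alpha/2$. ∎

**Corollary 8.** *After decreasing $\delta$ if necessary, for $t\ge\varepsilon^{-2}$ and all $x$,*
$$T_x(u_t,\varepsilon\sqrt t)\le C_\varepsilon\,\Phi(\sqrt t)\,\big(a_x+|\Delta|t^{-\delta}\big).$$

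*Proof.* Let $R=\varepsilon\sqrt t$ and $\phi=\mathrm{sign}(u_t)1_{|\sigma_x|>R}$. By symmetry of $P_t$ and (5),
$$\mu(|u_t|1_{|\sigma_x|>R})=\mathrm{Cov}_\mu(f,P_t\phi)\le C\sum_ya_y\|D_yP_t\phi\|_1 .$$
The term $y=x$ is at most $Ca_x\Phi(R)$, and Lemma 7 bounds the others. Conclude with the second bound in (3), noting that $\|u_t\|_1\le C|\Delta|t^{-\delta}$ by (11) if $\delta<\min(\alpha,2)/4$. ∎

**Proof of Theorem 1 for $\alpha\ge2$.** Fix $\varepsilon\in(0,1/2]$ with $C_2\varepsilon^2\le2/\alpha$. Let $t\ge t_0=\varepsilon^{-2}$, $R=\varepsilon\sqrt t$ and $N=N(t)$. By (3) and Corollary 8,
$$\sum_{x\in\Delta_N}T_x(u_t,R)\le C\Phi(\sqrt t)\min\big\{|\Delta_N|,\ |\Delta|+|\Delta||\Delta_N|t^{-\delta}\big\}.$$
The minimum is at most $C[\Delta]$:

- If $|\Delta|\le t^{\delta/2}$, then $|\Delta_N|t^{-\delta}\le C$ by (12).
- If $|\Delta|>t^{\delta/2}$, then (12) gives $(2N+1)^d\le C_\eta|\Delta|^\eta$, so $|\Delta_N|\le C_\eta|\Delta|^{1+\eta}$. Likewise $N\le C|\Delta|^{1/d}$, so $|\Delta_N|\le C|\Delta|$ when $\Delta$ is a cube.

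Suppose that $|\Delta|\Phi(\sqrt t)\le1$. Then (12) gives
$$|\Delta_N|\,\|Q_Nu_t\|_2^2\le|\Delta|^2t^{-2\alpha+o(1)}\le C|\Delta|\Phi(\sqrt t),$$
and (13) yields
$$v(t)\le\frac{2t}\alpha\,\mathcal E(u_t)+C[\Delta]\Phi(\sqrt t).$$
If $|\Delta|\Phi(\sqrt t)>1$, the same inequality holds because $v\le1$.

Since $v'=-2\mathcal E(u_t)$, we obtain $(t^\alpha v)'\le C[\Delta]t^{\alpha-1}\Phi(\sqrt t)$ for all $t\ge t_0$. The right side is regularly varying with index $\alpha/2-1>-1$. By Karamata's theorem,
$$t^\alpha v(t)\le t_0^\alpha+C[\Delta]t^\alpha\Phi(\sqrt t)\le C[\Delta]t^\alpha\Phi(\sqrt t).$$
This proves the theorem in finite volume.

**Passage to infinite volume.** Let $S$ be finite, let $g$ be bounded and local, and let $\Lambda$ contain $S$ and the support of $g$. By the argument for (6) and by (SM), changing one spin $y\notin\Lambda$ changes $\mu_{\Lambda\setminus S}g$ by at most $C_ge^{-\gamma|y|}$. This is summable in $y$, so $\mu_{\Lambda\setminus S}g\to\mu_\infty(g\mid\sigma_S)$ uniformly. By density,
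$$\mu_{\Lambda\setminus S}\to\mu_\infty(\cdot\mid\sigma_S)\quad\text{strongly on }L^2(\mu_\infty).$$
The semigroups also converge strongly. Integrate the finite-volume bound over $\tau\sim\mu_\infty$ and let $\Lambda\uparrow\mathbb Z^d$. This completes the proof of Theorem 1. ∎

The same limit extends to $\mu_\infty$ inequality (4) for local $g$, inequality (5) for local $f$, and Lemmas 6 and 7. The one-site bounds (3) and (7)–(9) hold for $\mu_\infty$ directly. Hence (10)–(13) and Corollary 8 hold for $\mu_\infty$ too. Applying (5) in $\Lambda\setminus\{x\}$ before taking the limit also gives, for bounded $g$,
$$|\langle f-\mu_\infty(f\mid\sigma_x),\,g\rangle|\le C\sum_{y\ne x}a_y\|D_yg\|_1.\tag{15}$$

**Remark (sub-exponential tails).** Let $V=U^p$ with $U>0$ convex and $0<p<1$. By (1), $\nu(\pm\xi>R)\le C\langle R\rangle^{1-p}\rho(\pm R)$. So $R^2$ can be replaced by $R^{2-2p}$ in (8) and (13). With the time-uniform bound of Lemma 6, this gives
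$$v(s)\le CR^{2-2p}\mathcal E(u_s)+C|\Delta_N|\big(e^{-cR^p}+e^{-cN}\big)\qquad(s>0).$$
For $t\ge1$, take $R=t^{1/(2-p)}$ and $N=\lceil R^p\rceil$. Gronwall's lemma gives
$$\mathrm{Var}_\mu(P_tf)\le C|\Delta|e^{-ct^{p/(2-p)}}\mathrm{Osc}(f)^2.$$
This is Roberto's stretched-exponential rate, now for non-smooth $f$ and uniformly in the volume.

## 6. Proof of Theorem 2

Let $R=A\sqrt t$, where $A\ge1$ is a large constant, and put $\chi_x=\min\{1,(|\sigma_x|/R-1)_+\}$. With constants independent of $A$,
$$c\Phi(R)\le\mu(\chi_x^2)\le C\Phi(R),\qquad t\,\mathcal E(\chi_x)\le CA^{-2}\Phi(R).$$

(a) For large $A$ we have $f\chi_x=0$. Hence $\mu(\chi_x^2u_0)=-\mu(f)\mu(\chi_x^2)\le-c_F\Phi(R)$. Since $|u_s|\le1$,
$$\frac d{ds}\mu(\chi_x^2u_s^2)=-2\mu(\chi_x^2|\nabla u_s|^2)-4\mu(\chi_xu_s\nabla\chi_x\cdot\nabla u_s)\le-\mu(\chi_x^2|\nabla u_s|^2)+4\mathcal E(\chi_x).$$
Thus $\int_0^t\mu(\chi_x^2|\nabla u_s|^2)\,ds\le C\Phi(R)$, and
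$$|\mu(\chi_x^2(u_t-u_0))|\le2\,\mathcal E(\chi_x)^{1/2}\int_0^t\mu(\chi_x^2|\nabla u_s|^2)^{1/2}ds\le CA^{-1}\Phi(R).$$
For large $A$ it follows that $|\mu(\chi_x^2u_t)|\ge c_F\Phi(R)/2$. Cauchy–Schwarz now gives $v(t)\ge c_F'\Phi(R)\ge c_F''\Phi(\sqrt t)$.

(b) Take $f=\max_{x\in\Delta}\chi_x$. For large $A$,
$$\mu(f=0)\ge1-C|\Delta|\Phi(R)\ge1-CA^{-\alpha/2}\ge\tfrac12.$$
Successive conditioning gives
$$\mu(f=1)\ge1-(1-c\Phi(R))^{|\Delta|}\ge c'|\Delta|\Phi(R).$$
So $\mathrm{Var}_\mu(f)\ge\mu(f=0)\mu(f=1)\ge c'|\Delta|\Phi(R)/2$, whereas $t\mathcal E(f)\le CA^{-2}|\Delta|\Phi(R)$. Use $\mathrm{Var}_\mu(P_tf)\ge\mathrm{Var}_\mu(f)-2t\mathcal E(f)$ and take $A$ large. ∎

## 7. Proof of Theorem 3

Here $\mu=\mu_\infty$. We normalize $\mu f=0$ and $\mathrm{Osc}(f)\le1$, and constants may now depend on $\Delta$. By Karamata's theorem, (T) holds with $\Phi(R)=\nu(|\xi|>R)$. Put $\theta_t=\nu(\xi>\sqrt t)$, so that $\sqrt t\rho(\sqrt t)\sim\alpha\theta_t$.

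Applying (5) to functions $g=g(\sigma_x)$ gives $|\mu(f\mid\sigma_x)|\le Ca_x$. Hence $|b_x^\pm|\le Ca_x$, and $\Sigma=\sum_{x,\pm}q_x^\pm(b_x^\pm)^2$ is finite.

### The limiting diffusion

On $(0,\infty)$, let
$$\pi(dz)=\alpha z^{-1-\alpha}dz,\qquad \mathcal A=\partial_z^2-\frac{1+\alpha}z\,\partial_z.$$
The operator $-\mathcal A$ on $L^2(\pi)$ is unitarily equivalent to $-\partial_z^2+(1+\alpha)(3+\alpha)/(4z^2)$ on $L^2(dz)$. This potential is at least $3/(4z^2)$, so $\mathcal A$ is essentially self-adjoint on $C_c^\infty(0,\infty)$ [RS, Theorems X.7, X.8, X.10].

Its semigroup $S_s$ is that of a Bessel process of dimension $-\alpha$, run at double speed and killed at $0$. The lifetime from $z$ has the law of $z^2/(4Z)$, where $Z$ is Gamma$(1+\alpha/2)$ distributed [GY]. Thus
$$S_s1(z)=G(z/\sqrt s),\qquad G(z)=\mathbb P(4Z<z^2),\qquad G'(z)\propto z^{1+\alpha}e^{-z^2/4}.$$
In particular,
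$$\int G\,d\pi=\mathbb E(4Z)^{-\alpha/2}=\frac{2^{-\alpha}}{\Gamma(1+\alpha/2)},\qquad \int G^2d\pi=\int S_21\,d\pi=2^{-\alpha/2}\int G\,d\pi.\tag{16}$$
Functions on $(0,\infty)$ are extended by zero to $\mathbb R$.

### Step 1. Convergence of one rescaled spin

This step is a Trotter–Kato argument. Fix $x$, and put $J\phi=\phi(\sigma_x/\sqrt t)$ and $\Theta=q_x^+\theta_t$. The law $\pi_t$ of $\sigma_x/\sqrt t$ satisfies
$$\Theta^{-1}\,d\pi_t/d\pi\to1\quad\text{locally uniformly on }(0,\infty).\tag{17}$$
The map $I_t\phi=J\big(\phi\sqrt{d\pi/d\pi_t}\big)$ is an isometry from $L^2(\pi)$ into $L^2(\mu)$. We claim that, for bounded $\phi$ with compact support in $(0,\infty)$ and fixed $s\ge0$,
$$\|\Theta^{-1/2}P_{ts}J\phi-I_tS_s\phi\|_2\to0.\tag{18}$$
For $s=0$ this follows from (17).

Let $\phi\in C_c^\infty(0,\infty)$ and $g=(1-t\mathcal L)^{-1}J(1-\mathcal A)\phi-J\phi$. Then
$$\|g\|_2^2+t\mathcal E(g)=-\mu(X),\qquad X=g\,J\mathcal A\phi+\sqrt t\,\nabla_xg\,J\phi' .$$
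With $z=\sigma_x/\sqrt t$, define
$$\omega_t=\frac{\theta_t\,k_x^+\,\alpha z^{-1-\alpha}}{\sqrt t\,\rho(\sqrt tz)\,k_x}.$$
Multiplication by $\omega_t$ turns the conditional law of $z$ on $(0,\infty)$, given the other spins, into a multiple of $\pi$. Integration by parts therefore gives $\mu(\omega_tX)=0$.

For $z\in\operatorname{supp}\phi$, $\omega_t$ is uniformly bounded, and it tends to $1$ when $z$ and the other spins are fixed. By dominated convergence, $\mu((1-\omega_t)^21_{z\in\operatorname{supp}\phi})=o(\Theta)$. Hence
$$\|g\|_2^2+t\mathcal E(g)\le o(\Theta^{1/2})\big(\|g\|_2+\sqrt{t\mathcal E(g)}\big),$$
and so $\|g\|_2=o(\Theta^{1/2})$.

Since $(1-\mathcal A)C_c^\infty$ is dense in $L^2(\pi)$, we have shown that
$$F(-t\mathcal L)I_t-I_tF(-\mathcal A)\to0\quad\text{strongly}$$
for $F(\lambda)=(1+\lambda)^{-1}$. The functions $F\in C_0[0,\infty)$ with this property form a closed algebra. By Stone–Weierstrass it contains $e^{-s\lambda}$ for $s>0$. This proves (18).

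### Step 2. The profile of $u_t$ at a large spin

Let $g_t^x=b_x^+G(\sigma_x/\sqrt t)+b_x^-G(-\sigma_x/\sqrt t)$. We claim that, for fixed $x$ and $\varepsilon\in(0,1]$,
$$\mu\big(|u_t-g_t^x|\,1_{|\sigma_x|>\varepsilon\sqrt t}\big)=o(\theta_t).\tag{19}$$

Let $\bar f=\mu(f\mid\sigma_x)$. By duality, (15) and Lemma 7,
$$\mu\big(|P_t(f-\bar f)|\,1_{|\sigma_x|>\varepsilon\sqrt t}\big)=o(\theta_t).$$
So we may replace $u_t$ by $P_t\bar f$. We treat the positive tail, the negative one being identical, and write $b=b_x^+$.

Take $\phi,\chi\in C_c(0,\infty)$ with values in $[0,1]$, and put $e_s=P_{ts}(\bar f-bJ\chi)$. Since $|\bar f|\le1$ and $\bar f\to b$ at $+\infty$, we have $|\bar f-bJ\chi|\le o(1)+1-J\chi$ uniformly. For fixed $s\in(0,1)$, positivity of $P_{ts}$ and Theorem 1 applied to $\bar f$ give
$$|e_s|\le o(1)+1-P_{ts}J\chi,\qquad \|e_s\|_2\le C_{s,\chi}\Theta^{1/2}.\tag{20}$$

Let $\psi=S_{1-s}\phi$ and $\psi_j=\psi1_{[1/j,j]}$. We have
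$$\langle J\phi,|e_1|\rangle\le\langle P_{t(1-s)}J\phi,|e_s|\rangle\le\|P_{t(1-s)}J\phi-J\psi_j\|_2\,\|e_s\|_2+\langle J\psi_j,|e_s|\rangle.$$
By (17), (18) and (20),
$$\limsup_{t\to\infty}\Theta^{-1}\langle J\phi,|e_1|\rangle\le C_{s,\chi}\|\psi-\psi_j\|_{L^2(\pi)}+\int\psi_j(1-S_s\chi)\,d\pi .$$
As $j\to\infty$, the right side tends to $\int\phi\,(S_{1-s}1-S_1\chi)\,d\pi$. As $s\to0$, this tends to $\int\phi\,(G-S_1\chi)\,d\pi$.

By (17) and (18), $\Theta^{-1}\langle J\phi,|P_tJ\chi-JG|\rangle$ also tends to $\int\phi\,(G-S_1\chi)\,d\pi$. Therefore
$$\limsup_{t\to\infty}\Theta^{-1}\langle J\phi,|P_t\bar f-bJG|\rangle\le2\int\phi\,(G-S_1\chi)\,d\pi .$$
The right side tends to $0$ as $\chi\uparrow1$. Choose $\phi=1$ on $[\varepsilon,A]$. The remaining region has mass $\mu(\sigma_x>A\sqrt t)\sim A^{-\alpha}\Theta$. Letting $A\to\infty$ proves (19).

### Step 3. Summation over sites

Let $N=N(t)$ be as in (12) if $\alpha\ge2$, and $N=\lceil\log t\rceil$ if $\alpha<2$. In both cases $N\to\infty$ and $N\le t^{o(1)}$. Put
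$$g_t=\sum_{x\in\Delta_N}g_t^x,\qquad h_t=u_t-g_t.$$
Both functions are bounded uniformly in $t$.

Suppose that $\psi$ is continuous with $|\psi(z)|\le C\min(1,z^{1+\alpha})$, and that $B$ is bounded with a limit at $+\infty$. Then
$$\theta_t^{-1}\nu\big(B(\xi)\,\psi(\xi/\sqrt t)\big)\to B(+\infty)\int\psi\,d\pi.$$
Indeed, regular variation handles $a\le\xi/\sqrt t\le1/a$, and by Karamata's theorem the rest contributes $O(a+a^\alpha)$ in the limit.

We apply this with $\psi=G$, $G^2$ and $G'^2$. We also use $k_x\le C$, $|b_x^\pm|\le Ca_x$, and $|\mathrm{Cov}_\mu(g_t^x,g_t^y)|\le Ca_xa_y\theta_t^2$ for $x\ne y$. Dominated convergence in $x$ gives
$$\frac{\mathrm{Var}_\mu(g_t)}{\theta_t}\to\Sigma\int G^2d\pi,\qquad\frac{\mathrm{Cov}_\mu(f,g_t)}{\theta_t}\to\Sigma\int G\,d\pi,\qquad t\mathcal E(g_t)\le C\theta_t.\tag{21}$$
By Theorem 1, $t\mathcal E(u_t)\le 2v(t/2)\le C\theta_t$. Hence $t\mathcal E(h_t)\le C\theta_t$.

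Fix $\varepsilon\in(0,1]$ and let $R=\varepsilon\sqrt t$. For $y\in\Delta_N$ we have $D_yh_t=D_y(u_t-g_t^y)$, and otherwise $D_yh_t=D_yu_t$. By (3) and (19), $T_y(h_t,R)=o(\theta_t)$ for each fixed $y$. By Corollary 8 and (3), $T_y(h_t,R)\le C_\varepsilon\theta_t(a_y+t^{-\delta})$ for all $y$. Since $\sum_y a_y<\infty$ and $|\Delta_N|t^{-\delta}\to0$, it follows that
$$\sum_{y\in\Delta_N}T_y(h_t,R)+\sum_ya_yT_y(h_t,R)=o(\theta_t).\tag{22}$$

*The case $\alpha\ge2$.* We have $Q_Nh_t=Q_Nu_t$. So (13), (12) and (22) give
$$\limsup_{t\to\infty}\theta_t^{-1}\mathrm{Var}_\mu(h_t)\le C\varepsilon^2.$$
As $\varepsilon$ is arbitrary, (21) gives $v(t)/\theta_t\to\Sigma\int G^2d\pi$.

*The case $\alpha<2$.* Now (10), (2) and (22) give
$$\limsup_{t\to\infty}\theta_t^{-1}|\mathrm{Cov}_\mu(f,h_t)|\le C\varepsilon^{1-\alpha/2}.$$
As $\varepsilon$ is arbitrary, (21) gives $\mathrm{Cov}_\mu(f,u_t)/\theta_t\to\Sigma\int G\,d\pi$. Since $v(t)=\mathrm{Cov}_\mu(f,u_{2t})$ and $\theta_{2t}/\theta_t\to2^{-\alpha/2}$, we get $v(t)/\theta_t\to2^{-\alpha/2}\Sigma\int G\,d\pi$.

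By (16), the limit in both cases is $8^{-\alpha/2}\Sigma/\Gamma(1+\alpha/2)$. ∎
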